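\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}
\title{Dynamic Monopolies of Size Five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The vertices of a graph are colored black and white, and in each round
they all adopt the majority color of their neighbors, keeping their own
color in a tie. Berger \cite{Berger} proved that there are arbitrarily
large graphs in which 18 white vertices turn the whole graph white. We
give a short proof of his theorem, with a graph in which five vertices
do this in six rounds. A separate argument shows that five is the
smallest possible constant.
\end{abstract}

\section{Introduction}

We consider the following game on a finite simple graph $G=(V,E)$.
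It starts, at round 0, with a set $W_0$ of white vertices, all others
being black. In every later round, each vertex takes the color that more
than half of its neighbors had in the round before. If there is no such
color, the vertex is {\em tied} and does not change. The set $W_0$ is
called a {\em dynamic monopoly}, or {\em dynamo}, if the game reaches a
round with no black vertex.

Answering a question of Peleg \cite{Peleg}, Berger \cite{Berger} showed
that arbitrarily large graphs can have a dynamo of 18 vertices. His
graphs have 46 types of vertices and become white after 20 rounds. We
know of no simpler construction in the literature. (See \cite{GO},
\cite{PS}, \cite{TT} and \cite{GZ} for other work on this game.)
Using seven types of vertices, we prove

\begin{theorem}\label{main}
For every $n\ge 3$ there is a connected graph on $3n+6$ vertices with a
dynamo of 5 vertices, which makes the whole graph white at round 6.
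\end{theorem}

Additional white vertices in one round cannot make a vertex black in the
next, so a superset of a dynamo is a dynamo. Berger's theorem therefore
follows by taking $n$ large and adding any 13 further vertices to our
dynamo.

The general plan is taken from \cite{Berger}. A few vertices of high
degree are joined to large classes of vertices that behave alike. The
graph is first made to blink between the two colors, and a small,
permanently white set then tips the balance at one vertex of high degree.
What is new is the graph, whose evolution can be checked directly.

We write $N(v)$ for the neighborhood of $v$, $d(v)$ for its degree, and
$W_r$ for the set of white vertices at round $r$.

\section{Proof of Theorem \ref{main}}\label{proofmain}

Take a triangle $xyq$, a set $S$ of three vertices, and sets $A,B,C$ of
$n$ vertices each, all disjoint. Add the following edges
(Figure \ref{graph}):
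\begin{itemize}
\item all edges from $q$ to $B\cup C$, and all edges from $S$ to $A\cup C$;
\item a cycle of length $n$ on $C$;
\item a cycle of length $2n$ that alternates between $A$ and $B$.
\end{itemize}
Let $W_0=\{x,q\}\cup S$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[
  one/.style={circle,draw,inner sep=0pt,minimum size=6mm},
  many/.style={circle,draw,inner sep=0pt,minimum size=10mm}]
\node[one] (x) at (-1.5,0.6) {$x$};
\node[one] (y) at (-1.5,-0.6) {$y$};
\node[one] (q) at (0,0) {$q$};
\node[many] (C) at (1.7,1) {$C$};
\node[many] (S) at (4.2,1) {$S$};
\node[many] (A) at (4.2,-1) {$A$};
\node[many] (B) at (1.7,-1) {$B$};
\draw (q)--(x)--(y)--(q);
\draw (B)--(q)--(C)--(S)--(A);
\draw[dashed] (A)--(B);
\draw[dashed] (C) to[out=60,in=120,looseness=5] (C);
\end{tikzpicture}
\caption{A solid line stands for all possible edges, a dashed line for a
cycle.}\label{graph}
\end{figure}

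The neighbors of a vertex in each of the seven classes are as follows.
\[
\begin{array}{c|l|c}
\text{class} & \text{neighbors} & \text{degree}\\ \hline
x & y \text{ and } q & 2\\
y & x \text{ and } q & 2\\
q & n \text{ in } B,\ n \text{ in } C,\ x \text{ and } y & 2n+2\\
S & n \text{ in } A,\ n \text{ in } C & 2n\\
A & 3 \text{ in } S,\ 2 \text{ in } B & 5\\
B & 2 \text{ in } A, \text{ and } q & 3\\
C & 3 \text{ in } S,\ 2 \text{ in } C, \text{ and } q & 6
\end{array}
\]
Each class starts with a single color, and hence has a single color in
every round. The next table records the game, with 1 for white and 0 for
black. The number in parentheses counts the white neighbors in the
preceding row. A star marks a tie, where the color is copied from that
row.
\[
\begin{array}{c|lllllll}
r & x & y & q & S & A & B & C\\ \hline
0 & 1        & 0        & 1         & 1        & 0      & 0      & 0\\
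1 & 1\,(1)^* & 1\,(2)   & 0\,(1)    & 0\,(0)   & 1\,(3) & 0\,(1) & 1\,(4)\\
2 & 1\,(1)^* & 1\,(1)^* & 1\,(n+2)  & 1\,(2n)  & 0\,(0) & 1\,(2) & 0\,(2)\\
3 & 1\,(2)   & 1\,(2)   & 1\,(n+2)  & 0\,(0)   & 1\,(5) & 0\,(1) & 1\,(4)\\
4 & 1\,(2)   & 1\,(2)   & 1\,(n+2)  & 1\,(2n)  & 0\,(0) & 1\,(3) & 1\,(3)^*\\
5 & 1\,(2)   & 1\,(2)   & 1\,(2n+2) & 1\,(n)^* & 1\,(5) & 0\,(1) & 1\,(6)\\
6 & 1\,(2)   & 1\,(2)   & 1\,(n+2)  & 1\,(2n)  & 1\,(3) & 1\,(3) & 1\,(6)
\end{array}
\]
Every vertex is white at round 6, and the theorem is proved. $\Box$

\medskip

The idea behind the table is that $A$ copies the color of $S$, and $B$
copies the color of $A$. White thus reaches $B$ one round later than it
reaches $C$, and these two classes blink in opposite phases. Their votes
cancel at $q$, so $x$ and $y$ keep $q$ white however large $n$ is. The
blinking then stops one class at a time around the pentagon, in the order
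$q,C,S,A,B$.

\section{Questions and Remarks}\label{remarks}

We answer two further questions. Neither is needed for
Theorem \ref{main}.

\begin{question}
Does the construction depend on the rule for ties?
\end{question}

Only slightly. Berger \cite{Berger} doubles his graph to obtain a dynamo
of 36 vertices that works under every rule for ties. In our graph a small
change gives a dynamo of 7 vertices with the same property.

Let $n\ge3$ be odd. Replace the triangle by a complete graph on
$x,y,z,q$, and let $C$ consist of $n+1$ vertices spanning a 3-regular
graph instead of a cycle. Take $W_0=\{x,y,z,q\}\cup S$. Then $x,y,z$ keep
one another white. The class $A$ copies $S$ and $B$ copies $A$, as before,
and now $S$ copies $C$. The class $C$ takes the majority of the three
colors of $q$, $S$ and $C$, which carry 1, 3 and 3 votes. Of the $2n+4$
neighbors of $q$, at least $n+3$ are white if $B$ or $C$ is white, and
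only 3 are white otherwise. So no tie ever occurs, and these rules give
$q,S,A,B,C$ the same colors as in the table.

\begin{question}
Can arbitrarily large graphs have a dynamo of four vertices?
\end{question}

They cannot, so the constant in Theorem \ref{main} is sharp.

\begin{theorem}\label{four}
A graph with a dynamo of at most 4 vertices has at most 329 vertices.
\end{theorem}

We have not tried to optimize 329. The proof starts with known tools.
Inequality (\ref{potential}) below is a variant of the energy argument
for majority dynamics (see \cite{GO}, \cite{PS} and \cite{TT}), and the
potential ``size plus boundary'' is used in \cite{Berger} and
\cite{Zehmakan}. The way we find a first vertex of small degree comes
from the discussion of infinite graphs in \cite{Berger}.

We may assume that the dynamo $W_0$ has exactly four vertices. Put a loop
at every vertex of even degree, so that it counts once as its own
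neighbor. This does not change the game, and there are no more ties. From
now on $N(v)$ and $d(v)$ include the loop.

Form a bipartite graph with two {\em nodes} $v^0,v^1$ for each $v\in V$,
joining $u^0$ to $v^1$ when $u\in N(v)$. The {\em time} $t(v^i)$ is the
first round $r\equiv i \pmod 2$ at which $v$ is white. Adjacent nodes have
different times. If a node has positive time, then more than half of its
neighbors have smaller time.

Let $Z$ be a set of nodes that contains the four nodes of time 0 and,
with each of its members, all nodes of smaller time. Let $\partial Z$ be
the set of edges with exactly one end in $Z$. Then
\begin{equation}\label{potential}
|Z|+|\partial Z|\le 4+\sum_{w\in W_0}d(w).
\end{equation}
Indeed, equality holds for the set of nodes of time 0. If the other nodes
of $Z$ are added one by one in order of time, each of them lowers the size
of the boundary by at least 1.

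\begin{lemma}\label{degree}
Let $H\subset W_0$ have two or three vertices, and let
$D=\sum_{w\in W_0\setminus H}d(w)$. Then some vertex of $H$ has degree at
most $4D+25$.
\end{lemma}

{\em Proof:}
Name the vertices of $H$ as $q$, $s$ and possibly $h$, so that
$t(q^1)\le t(s^1)\le t(h^1)$. Let $Z$ consist of $q^1$, $s^1$ and all
nodes of time less than $t(s^1)$. Put
\[
L=\{v\notin H: v^0\in Z,\ v^1\notin Z\},\qquad
K=\{v\notin W_0: v^0,v^1\in Z\}.
\]

We first bound $|L|$. Suppose that $v\notin H$ has $j$ neighbors in $H$.
Charge to $v$ its nodes in $Z$, and the edges of $\partial Z$ between its
nodes and those of $H$. There are three cases.
\begin{itemize}
\item If $v^1\notin Z$, then $j$ edges at $v^1$ are charged. If $v\in L$,
so is the node $v^0$.
\item If $v^1\in Z$ and $v^0\notin Z$, then $v^1$ is charged, as are at
least $j-1$ edges from $v^0$ to $\{q^1,s^1\}$.
\item If $v^0,v^1\in Z$, then both nodes are charged. If $j=3$, so is the
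edge $v^0h^1$.
\end{itemize}
The charge is thus at least $j$, and at least $j+1$ for $v\in L$. Nothing
is charged twice, and the nodes $q^0,q^1,s^0,s^1$ of $Z$ are not charged.
Each vertex of $H$ has at most three neighbors in $H$, so
\[
|Z|+|\partial Z|\ge 4+|L|+\sum_{w\in H}d(w)-9 .
\]
By (\ref{potential}), $|L|\le D+9$.

Next, for $u\in N(v)$, draw an arc $u\to v$ if
\[
t(u^0)<t(v^1)\quad\text{and}\quad t(u^1)<t(v^0).
\]
Both inequalities fail exactly when $v\to u$. If $v\notin W_0$, each of
them holds for more than half of the vertices $u\in N(v)$, so more arcs
enter $v$ than leave it. Summing over $K$, we find that at least $|K|$
arcs enter $K$ from outside. Both nodes of the tail of such an arc have
time less than $t(s^1)$, so the tail is $q$ or lies in $W_0\setminus H$.
At most $D$ arcs start in $W_0\setminus H$. Hence $q\to v$ for all but at
most $D$ vertices $v\in K$.

Finally, more than half of the neighbors $v$ of $q$ satisfy
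$t(v^0)<t(q^1)$. For such a vertex $v^0\in Z$, and there is no arc
$q\to v$. So $v$ lies in $W_0$, in $L$, or among the at most $D$
exceptional vertices of $K$. Therefore $d(q)/2<4+(D+9)+D$, which gives
$d(q)\le 4D+25$. $\Box$

\medskip

{\em Proof of Theorem \ref{four}:}
Since $W_0$ is a dynamo, there is a least $r$ for which
$W_r\cap W_{r+1}$ contains a vertex $w$. If $r>0$, then $W_{r-1}$ and
$W_r$ each contain more than half of $N(w)$, so they intersect, contrary
to the choice of $r$. Thus $w\in W_0\cap W_1$. More than half of its
neighbors lie in $W_0$, and so $d(w)\le 7$.

By Lemma \ref{degree}, one of the other three vertices of $W_0$ has degree
at most $4\cdot7+25=53$. By the lemma again, one of the remaining two has
degree at most $4(7+53)+25=265$. The last has degree at most $|V|$.
Taking $Z$ to be the set of all nodes in (\ref{potential}), we obtain
\[
2|V|\le 4+7+53+265+|V|,
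\]
that is, $|V|\le 329$. $\Box$

\end{document}
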